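\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title[Three torsion generators: a short proof]
{A short proof that three torsions generate the mapping class group
of a nonorientable surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Le\'sniak and Szepietowski showed that for $g\ne4$ three torsion elements
suffice to generate the mapping class group $\M(N_g)$ of a closed nonorientable
surface, and likewise its twist subgroup. We give a short proof, in which one
formula for each group covers all $g\ge5$. The method also settles the remaining
case of $\M(N_4)$, and it gives a simpler proof of their theorem on three
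conjugate generators of a prescribed order.
\end{abstract}

\maketitle

\section{Introduction}
We write $N_g$ for the closed nonorientable surface of genus $g$, $\M(N_g)$ for
its mapping class group, and $\T(N_g)$ for the \emph{twist subgroup}, generated
by all Dehn twists. Torsion generators were first studied for orientable
surfaces. There Maclachlan \cite{Mac} proved that they exist, Korkmaz \cite{K}
reduced their number to two, and Lanier \cite{Lanier} found three conjugate
generators of any given order $k\ge6$ in large genus.

Szepietowski \cite{Sz} generated $\M(N_g)$ by four involutions. Triples of
torsion generators of $\T(N_g)$ were found by Du \cite{Du} in odd genus, and by
Altun\"oz, Pamuk and Yildiz \cite{APY1} for $g\ge13$. If elements of infinite
order are allowed, two generators suffice for $\M(N_g)$ when $g\ge13$
\cite{APY2,AO}. The subject of this paper is the following theorem. Apart from
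the case of $\M(N_4)$, it is due to Le\'sniak and Szepietowski
\cite[Theorem 1.1]{LS}.

\begin{thm}\label{thm1}
Three torsion elements suffice to generate $\M(N_g)$ for every $g$, and
$\T(N_g)$ for every $g\ne4$.
\end{thm}

The group $\T(N_4)$ has to be excluded because it maps onto $\Z$ \cite{St}. The
case of $\M(N_4)$ was left open in \cite{LS}, and it is listed as open in the
survey \cite{APY3}.

The proof in \cite{LS}, which \cite{APY3} follows, uses different generators for
$g=5$, for $g=6$, for larger even $g$ and for larger odd $g$. It follows curves
under products of five or six mapping classes, and for both groups it relies on
Omori's generating set of $\T(N_g)$ \cite{Om}. We show that, in the notation of
Section \ref{sec:pre},
\begin{equation}\label{eq:main}
\begin{aligned}
\M(N_g)&=\langle r,\ a_1r,\ br'b^{-1}\rangle,\\
\T(N_g)&=\langle s,\ a_1s,\ (bu_1)s(bu_1)^{-1}\rangle
\end{aligned}
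\end{equation}
for all $g\ge5$. The point is that a single braid relation recovers the
conjugating twist $b$ from the third generator. We start only from the standard
generators of $\M(N_g)$ and known relations among them. The first equality does
not involve the twist subgroup at all. For the second we prove the required
version of Omori's theorem in one paragraph.

The same observation simplifies the other theorem of Le\'sniak and Szepietowski
\cite[Theorem 1.2]{LS}, which they proved for $k\ge12$.

\begin{thm}\label{thm2}
Suppose that $k\ge11$, $p\ge1$ and $q\ge0$ are integers, and that $g$ equals
$pk+2q(k-1)$ or $pk+2q(k-1)+1$. Then $\M(N_g)$ contains three conjugate elements
of order $k$ which generate $\M(N_g)$ if $k$ is even and $p$ is odd, and
generate $\T(N_g)$ otherwise.
\end{thm}

In \cite{LS} the second conjugate is constructed case by case, by placing a
lantern and several chains of curves in a symmetric model of $N_g$. Here it is
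obtained from the first by conjugating with one fixed word, $s^3bu_1$. The
lantern relation enters only through the classical fact that mapping class
groups of orientable surfaces of genus at least $3$ are perfect.

Every integer $n\ge(k-1)(k-2)$ has the form $mk+q(k-1)$ with $m,q\ge0$. Taking
$n=\lfloor(g-k)/2\rfloor$ and $p=2m+1$ we recover, as in \cite{LS}, the
following.

\begin{cor}
For even $k\ge12$ and all $g\ge2(k-1)(k-2)+k$, some three conjugate elements of
order $k$ generate $\M(N_g)$.
\end{cor}

Several ideas below come from earlier work. The elements $r$, $r'$, $s$, $a_1s$,
and the plan of taking a conjugate of one of them as the third generator, are
from \cite{LS}. Writing a twist as a quotient of two torsion elements goes back
to Birman (see \cite{BF}), and conjugating a periodic element by the twist $b$
is an idea of Korkmaz \cite{K}. In Section \ref{sec:conj} we use the rotation of
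\cite{LS}, which is modelled on that of \cite{Lanier}. From Lanier we also take
the cutting of a long chain into blocks, and the use of $f$ and $tft^{-1}$, with
$t$ a twist, as two of the generators. Perfectness is used in a similar way in
proofs of normal generation \cite{MP,LM}, and the computation preceding it is of
a kind familiar from commutator subgroups of braid groups \cite{GL}.

\section{Preliminaries}\label{sec:pre}
Let $g\ge4$. We use the conventions of Paris and Szepietowski \cite{PSz}. Thus
$N_g$ is a sphere with crosscaps numbered $1,\dots,g$, the two-sided curve
$\alpha_i$ passes through the crosscaps $i$ and $i+1$, and the two-sided curve
$\beta$ passes through the first four. We denote by $a_i$ and $b$ the Dehn
twists about $\alpha_i$ and $\beta$, and by $u_i$ the transposition of the
crosscaps $i$ and $i+1$.

The curves $\alpha_1,\dots,\alpha_{g-1}$ form a \emph{chain}: they are
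two-sided, consecutive ones cross once, and the others are disjoint. We call it
the standard chain. Its regular neighbourhood $\Sigma$ is an orientable surface
of genus $\lfloor(g-1)/2\rfloor$, whose complement is an annulus or a M\"obius
band. All the $a_i$ are right-handed for one orientation of $\Sigma$. Recall
that $f(\alpha_i)=\alpha_j$ implies $fa_if^{-1}=a_j^{\pm1}$. Put
\begin{gather*}
s=a_1a_2\cdots a_{g-1},\qquad r=u_1u_2\cdots u_{g-1},\qquad
r'=u_2\cdots u_{g-1},\\
e=u_1a_2u_1^{-1},\qquad A=\langle a_1,\dots,a_{g-1}\rangle.
\end{gather*}

\begin{thm}[{\cite[Section 3]{PSz}}]\label{thm:PSz}
For $g\ge4$ the elements $a_i$, $u_i$ and $b$ generate $\M(N_g)$. The $a_i$
satisfy the defining relations of the braid group, and so do the $u_i$.
Moreover,
\begin{gather}
a_iu_j=u_ja_i\quad(|i-j|>1),\qquad u_1a_1u_1^{-1}=a_1^{-1},\tag{R1}\label{R1}\\
ba_i=a_ib\quad(i\ne4),\qquad ba_4b=a_4ba_4\quad(g\ge5),\tag{R2}\label{R2}\\
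a_{i+1}u_iu_{i+1}=u_iu_{i+1}a_i,\qquad
u_{i+1}a_ia_{i+1}u_i=a_ia_{i+1},\tag{R3}\label{R3}\\
(u_3b)^2=(a_1a_2a_3)^2(u_1u_2u_3)^2,\tag{R4}\label{R4}\\
r^g=(r')^{g-1}=(sr^{-1})^2=1,\quad s^2=r^2,\quad
r^{-1}=u_{g-1}\cdots u_1.\tag{R5}\label{R5}
\end{gather}
\end{thm}

In \cite{PSz} these relations are (A1)--(A4), (B1)--(B4), (B4a), (C1a), (C3),
(C4), (C5a), (C6), (E2a) and (E5); note that $r'$ is conjugate to
$u_1\cdots u_{g-2}$. We need only that they hold, not that they belong to a
presentation. The braid relations, \eqref{R1} and \eqref{R3} give
\begin{equation}\label{eq:shift}
ra_ir^{-1}=sa_is^{-1}=a_{i+1},\qquad su_is^{-1}=u_{i+1}^{-1}
\qquad(1\le i\le g-2),
\end{equation}
so that $\M(N_g)=\langle A,b,u_1\rangle$. They also give
\begin{equation}\label{eq:uu}
u_1u_2=u_1(a_1a_2u_1^{-1}a_2^{-1}a_1^{-1})=a_1^{-1}e\,a_2^{-1}a_1^{-1}.
\end{equation}

\begin{thm}[\cite{Lick2,St}]\label{thm:det}
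For $g\ge3$ the subgroup $\T(N_g)$ has index two in $\M(N_g)$. It consists of
the classes acting on $H_1(N_g;\R)$ with determinant $1$.
\end{thm}

The next lemma is a version of Omori's theorem \cite{Om}.

\begin{lem}\label{lem:T}
For $g\ge5$ we have $\T(N_g)=\langle A,b,e\rangle$.
\end{lem}

\begin{proof}
The group $K=\langle A,b,e\rangle$ lies in $\T(N_g)$, so it is enough to show
that its index in $\M(N_g)$ is at most two. By \eqref{eq:uu} and
\eqref{eq:shift}, $K$ contains $u_1u_2$, $u_2^{-1}u_3^{-1}$, $u_3u_4$, and so
on. The product of these three is $u_1u_4$, and conjugating it by $u_1u_2$ gives
$u_2u_4$. Hence $K$ contains $(u_2u_4)(u_1u_4)^{-1}(u_1u_2)=u_2^2$, and by
\eqref{eq:shift} every $u_i^2$. So all the $u_i^{\pm1}$ lie in one right coset
of $K$, and $K$ contains every word of even length in them. By \eqref{R4} it
contains $(u_3b)^2$, and therefore
\[
u_1bu_1^{-1}=(u_1u_3^{-1})\,(u_3b)^2b^{-1}\,(u_3^{-1}u_1^{-1})\in K.
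\]
Also $u_1eu_1^{-1}=u_1^2a_2u_1^{-2}\in K$, and $u_1a_iu_1^{-1}$ is one of
$a_1^{-1}$, $e$, $a_i$. Thus $u_1Ku_1^{-1}\subseteq K$ and $u_1^2\in K$. It
follows that $K\cup Ku_1$ is a group, and so it equals $\M(N_g)$.
\end{proof}

\section{Torsion generators of $\M(N_g)$ and $\T(N_g)$}\label{sec:three}
The following lemma recovers $b$ from the third generator. Put $x=bu_1$.

\begin{lem}\label{lem:key}
Let $g\ge5$ and $A\le G\le\M(N_g)$, and let $f\in\M(N_g)$ satisfy
$fa_3f^{-1}=a_4^{\pm1}$.
\begin{itemize}
\item[(a)] If $bfb^{-1}\in G$, then $b\in G$ and $f\in G$.
\item[(b)] If $xfx^{-1}\in G$ and $fa_2f^{-1}=a_3^{\pm1}$, then $\T(N_g)\le G$.
\end{itemize}
\end{lem}

\begin{proof}
(a) By \eqref{R2}, $bfb^{-1}$ conjugates $a_3$ to
$ba_4^{\pm1}b^{-1}=a_4^{-1}b^{\pm1}a_4$. Hence $b\in G$, and then $f\in G$.

(b) Since $u_1$ commutes with $a_3$ and $a_4$, part (a) applies to
$f'=u_1fu_1^{-1}$. So $G$ contains $b$, $f'$ and $(f')^{-1}a_3f'=e^{\pm1}$. Now
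use Lemma \ref{lem:T}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For $g\le2$ the groups have order at most $4$ \cite{Ep,Lick1}. The groups
$\T(N_3)$ and $\M(N_3)$ are $\mathrm{SL}_2(\Z)$ and $\mathrm{GL}_2(\Z)$
\cite{BC}. The first is generated by two elements of orders $4$ and $6$, and
adding a reflection gives the second.

Let $g\ge4$. For $f\in\{r,s\}$, \eqref{eq:shift} gives
\[
(a_1f)^{g-1}=a_1a_2\cdots a_{g-1}f^{g-1}=sf^{g-1},
\]
which is $sr^{-1}$ or $s^g$. So by \eqref{R5} the elements $r$, $r'$, $s$,
$a_1r$ and $a_1s$ have finite order. By \eqref{eq:shift} again, both
$\langle r,a_1r\rangle$ and $\langle s,a_1s\rangle$ contain $A$.

For $g\ge5$ we prove \eqref{eq:main}. The element $r'=u_1^{-1}r$ conjugates
$a_3$ to $a_4$. By Lemma \ref{lem:key}(a), the group
$\langle r,a_1r,br'b^{-1}\rangle$ contains $b$ and $r'$, hence also
$u_1=r(r')^{-1}$. So it is $\M(N_g)$. The group $\langle s,a_1s,xsx^{-1}\rangle$
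lies in $\T(N_g)$, and equals it by Lemma \ref{lem:key}(b). This proves the
theorem for $g\ne4$.

It remains to treat $\M(N_4)$, the case not covered by \cite{LS}. Here
\eqref{R4} and \eqref{R5} give $(u_3b)^2=s^2r^2=1$. As $s$ commutes with $b$,
also $(u_2^{-1}b)^2=(u_1b)^2=1$ by \eqref{eq:shift}. Therefore
\[
br=u_1^{-1}b^{-1}u_2u_3=u_1^{-1}u_2^{-1}bu_3
=u_1^{-1}u_2^{-1}u_3^{-1}b^{-1}=rb^{-1}.
\]
Thus $(rb)^2=r^2$, and $v=u_1(rb)u_1^{-1}$ has finite order. The group
$\langle r,a_1r,v\rangle$ contains $A$ and $v^{-1}a_3v=e$. By \eqref{eq:uu} it
contains $u_1u_2$, and so $u_3=(u_1u_2)^{-1}r$. Then it contains $u_1$ by
\eqref{eq:shift}, and finally $b=r^{-1}u_1^{-1}vu_1$. Hence it is $\M(N_4)$.
\end{proof}

\section{Conjugate torsion generators of a given order}\label{sec:conj}
Let $k$, $p$, $q$ and $g$ be as in Theorem \ref{thm2}. Going through
$1,\dots,g-1$ from the left, form $p+q$ intervals, called \emph{blocks}, and
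skip one number after each of them. The first block has $k-2$ elements, the next
$p-1$ blocks have $k-1$ each, and the last $q$ have $2k-3$ each. This uses
$pk+2q(k-1)-1$ numbers, so the last block ends at $g-2$ or at $g-3$.

\begin{lem}\label{lem:rot}
There is an element $f\in\M(N_g)$ of order $k$ such that:
\begin{itemize}
\item[(a)] $fa_if^{-1}=a_{i+1}^{\epsilon}$ for $1\le i\le k-3$, where
$\epsilon=\pm1$ does not depend on $i$;
\item[(b)] if $i$ and $i+2$ lie in one block, then a power of $f$ conjugates
$a_i$ to $a_{i+2}^{\pm1}$;
\item[(c)] $f\notin\T(N_g)$ exactly when $k$ is even and $p$ is odd.
\end{itemize}
\end{lem}

\begin{proof}
Let $D$ be a sphere with $k$ equal round holes spaced evenly along the equator.
The rotation of $D$ by $2\pi/k$ acts on the following two closed surfaces.
\begin{itemize}
\item The surface $P=N_k$ is obtained by turning the holes into crosscaps. Draw
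its standard chain of $k-1$ curves away from the poles, so that the rotation
takes each curve to the next.
\item The surface $Q$ is the double of $D$, orientable of genus $k-1$. Let $m_j$
be the boundary of the $j$-th hole, and let $l_j$ be the double of the
equatorial arc from $m_j$ to $m_{j+1}$. Then
$(m_1,l_1,m_2,\dots,l_{k-2},m_{k-1})$ is a chain of $2k-3$ curves, which the
rotation shifts by two places.
\end{itemize}
Both chains have connected complement; in $Q$ the two halves remain joined along
$m_k$.

Join $p$ copies of $P$ and then $q$ copies of $Q$ in a row, by removing small
discs about poles and identifying boundary points of equal longitude. If
$g=pk+2q(k-1)+1$, also put a crosscap at an unused pole. We get a surface
$E\cong N_g$, on which the rotations fit together to a homeomorphism $R$ with
$R^k=\mathrm{id}$. Discard the last curve of the first chain. Now $E$ carries
$p+q$ disjoint chains, whose lengths are the sizes of the blocks. The complement
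of their union is connected, and it is nonorientable because it contains the
last crosscap of the first copy of $P$.

In $N_g$, the curves $\alpha_i$ with $i$ in a block form disjoint chains of the
same lengths. Their complement is connected, since that of the standard chain
is, and it contains the $g$-th crosscap. We apply the usual change of
coordinates. A regular neighbourhood of a chain is determined by its length, so
there is a homeomorphism between regular neighbourhoods of the two systems which
matches the curves in order. The two complementary surfaces are connected and
nonorientable, with the same Euler characteristic and number of boundary
circles, so they are homeomorphic. Every homeomorphism of the boundary of such a
surface extends over it, because the circles can be permuted at will, and each
can be reversed by sliding it along a one-sided loop. Hence our homeomorphism
extends to an identification of $E$ with $N_g$. Let $f$ be the class of $R$.

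Properties (a) and (b) hold by construction. The sign in (a) is constant because
$R$ maps a connected neighbourhood of $\alpha_1\cup\dots\cup\alpha_{k-3}$ into
the oriented surface $\Sigma$. The order of $f$ divides $k$ and by (a) exceeds
$k-3$, so it is $k$.

For (c), let $S^\circ$ be $E$ with invariant M\"obius bands about all the
crosscaps removed, and let $S$ be the closed orientable surface obtained by
capping $S^\circ$ with discs. Then $R$ acts on $S$ preserving orientation.
Gluing in M\"obius bands does not change real homology, so there is an
equivariant exact sequence, with real coefficients,
\[
0\to H_2(S)\to H_2(S,S^\circ)\to H_1(E)\to H_1(S)\to0.
\]
The map $R$ acts trivially on $H_2(S)$ and symplectically on $H_1(S)$. It
permutes the basis of $H_2(S,S^\circ)$ given by the discs, with $p$ cycles of
length $k$ and at most one fixed element. So its determinant on $H_1(E)$ is
$(-1)^{p(k-1)}$, and Theorem \ref{thm:det} gives (c).
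\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $f$ from Lemma \ref{lem:rot} and put
\begin{gather*}
t=a_8,\qquad w=s^3x,\qquad h=wfw^{-1},\\
G=\langle f,\ tft^{-1},\ h\rangle,\qquad \Gamma=\langle f,\ t,\ h\rangle.
\end{gather*}
We show that $\T(N_g)\le\Gamma$ and that $G=\Gamma$. Since $\T(N_g)$ has index
two, the theorem then follows from Lemma \ref{lem:rot}(c). The element $x=bu_1$
commutes with $a_i$ for $i\ge5$, so
\begin{equation}\label{eq:w}
wa_iw^{-1}=a_{i+3}\qquad(5\le i\le g-4).
\end{equation}

\medskip
\noindent\textbf{Step 1: $\T(N_g)\le\Gamma$.}
By Lemma \ref{lem:rot}(a), $\Gamma$ contains $a_1,\dots,a_9$. Let
$10\le i\le g-1$ and suppose that $a_{i-2}\in\Gamma$. If $i-2$ and $i$ lie in
one block, then $a_i\in\Gamma$ by Lemma \ref{lem:rot}(b). If not, some block
ends at $i-3$, $i-2$ or $i-1$. This block has at least $9$ elements, so it
contains $i-5$ and $i-3$. By Lemma \ref{lem:rot}(b) and \eqref{eq:w}, a power of
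$h$ conjugates $a_{i-2}$ to $a_i^{\pm1}$, and again $a_i\in\Gamma$. By induction
$A\le\Gamma$. In particular $xfx^{-1}=s^{-3}hs^3\in\Gamma$, and Lemma
\ref{lem:key}(b) gives $\T(N_g)\le\Gamma$.

\medskip
\noindent\textbf{Step 2: $G=\Gamma$.}
Let $t_j=f^jtf^{-j}$. The twists $t_{-2}=a_6^{\pm1}$ and $t_{-3}=a_5^{\pm1}$
commute with $t_0=t$, so $t_i$ and $t_j$ commute whenever $|i-j|\in\{2,3\}$.
Since $tft^{-1}=t_0t_1^{-1}f$, the group $G$ contains every $t_it_j^{-1}$, and
\[
G=\langle f,\ t_2t_3^{-1},\ f^{-1}h\rangle.
\]
The second of these generators commutes with $t$. So does the third, because by
Lemma \ref{lem:rot}(a) and \eqref{eq:w} both $f$ and $h$ conjugate $a_8$ to
$a_9^\epsilon$. As for the first, $tft^{-1}\in G$ and
\[
t^{-1}ft=t_0^{-1}t_1f=(t_3t_0^{-1})(t_1t_3^{-1})f\in G.
\]
Thus $G$ is normal in $\Gamma$, and $\Gamma/G$ is cyclic, generated by the image
of $t$.

The orientable surface $\Sigma$ has genus at least $3$, so its mapping class
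group is generated by Dehn twists and is perfect \cite[Chapters 4 and 5]{FM}.
Its image in $\M(N_g)$ is a perfect subgroup of $\T(N_g)\le\Gamma$ containing
$t$. Hence $t$ is trivial in the abelian group $\Gamma/G$, and $G=\Gamma$.
\end{proof}

\end{document}
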